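\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\E{{\bf E}}
\def\PP{{\bf P}}
\def\T{{\mathbb T}}
\def\cD{{\cal D}}
\def\pd{\partial}
\title{\bf On the fall of amplitudes in the Reggeon Field Theory with two transverse dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Reggeon field theory with only the triple pomeron interaction is studied
in two transverse dimensions, with all loops included and for any coupling
$\lambda>0$. It is proved that the lattice amplitudes have a continuum limit
when the bare intercept is $\mu+(\lambda^2/2\pi)\ln(1/a)$, where $a$ is the
lattice spacing. On a transverse torus of any size the limiting amplitudes are
analytic in $\mu$ on the whole real axis and fall exponentially with rapidity
for every $\mu$. For positive sources the fall has a definite exponent, which is
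finite and independent of the sources. Thus the two main properties of the
zero-dimensional ``toy'' model hold in the renormalized two-dimensional theory of
finite area. The continuum limit is also constructed on the infinite plane.
\end{abstract}

\section{Introduction}

In the Reggeon field theory (RFT) high-energy scattering is described by
pomerons which diffuse in impact parameter, split and merge. Tree diagrams are
summed by classical field equations. Loops turn the problem into a genuine
quantum field theory, and most of what is known exactly about them comes from
the toy model, in which the transverse plane is shrunk to a point.

That model was analysed in the seventies \cite{amati1,jengo,amati2,rossi}.
Braun and Vacca \cite{BV} returned to it at arbitrary coupling. They found
numerically that the triple pomeron interaction makes the amplitudes fall with
rapidity whatever the intercept, and that nothing singular happens at the
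critical intercept. Both facts are now well understood from the spectrum of the
toy Hamiltonian \cite{rossi,ando,bondarenko,braun19,intissar}.

With two transverse dimensions the theory has been treated by the loop expansion
and the renormalization group (see \cite{migdal} and, for recent work,
\cite{braun26}), and through its relation to directed percolation \cite{cardy}.
Rigorous results come from probability theory, where the same model describes
a branching population with local competition. They cover one continuous
transverse dimension \cite{mueller} and lattices of fixed spacing or competition
of non-zero range \cite{etheridge,HW}. The scaling limit of the two-dimensional
contact process found in \cite{durrett} retains only one of the two vertices.
We know of no non-perturbative construction of the local theory with both
vertices in two dimensions. The obstacle was noted in \cite{amati2,BV}: on a
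lattice of spacing $a$ every site carries a toy model with coupling $\lambda/a$,
which becomes infinite in the continuum.

The aim of this paper is to remove the cutoff, and then to prove both
conclusions of \cite{BV} for the resulting theory on a torus of arbitrary size.
Our method is to evolve the target on one lattice and the projectile on another,
and to join them by an expression which contains a single triple pomeron vertex.
If the intercepts are correctly renormalized, the result hardly depends on the
rapidity at which they are joined.

Several ingredients are borrowed. On a single lattice the independence of the
joining point is the self-duality of \cite{mueller,HW}. Approximate duality was
used for other equations by Mytnik \cite{mytnik}, and the correction of a test
function by a small term is a standard device \cite{PSV}. The idea of beating
logarithmic bounds by a power of the cutoff goes back to Nelson \cite{nelson}.

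Note that no quartic pomeron coupling is introduced and no expansion in
$\lambda$ is made. We do not claim that the amplitudes fall on the infinite plane.

\section{Hamiltonian formulation}
\subsection{Basic definitions}

The transverse space is a square torus $\T$ of side $\ell$. By a choice of units
the pomeron slope is 1 and $\ell\geq1$. Let $\T_a$ be the square lattice in $\T$
with spacing $a=\ell/n\leq 2^{-8}$, $n$ an integer, and let $\Delta_a$ be its
nearest-neighbour Laplacian. We put
\[
\la f,g\ra_a=a^2\sum_{x\in\T_a}f(x)g(x),\qquad
D_x=\frac{1}{a^2}\frac{\pd}{\pd u(x)},\qquad \Lambda=\ln\frac1a .
\]
In the real representation used in \cite{BV} the Hamiltonian is $H_a=-L_a$, with
\beq
L_a=\la \Delta_au+\mu_au-\lambda u^2,D\ra_a+\lambda\la u,D^2\ra_a ,
\label{L}
\eeq
acting on functions of a field $u\geq 0$. Here $\lambda>0$, and the bare
intercept $\alpha(0)-1$ is taken to be
\beq
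\mu_a=\mu+\frac{\lambda^2}{2\pi}\ln\frac1a .
\label{mua}
\eeq

The operator (\ref{L}) generates the diffusion
\beq
dX_t(x)=\big(\Delta_aX_t+\mu_aX_t-\lambda X_t^2\big)(x)\,dt
+\frac1a\sqrt{2\lambda X_t(x)}\,d\beta_t(x),
\label{sde}
\eeq
where the $\beta(x)$ are independent Brownian motions. This system has a unique
non-negative strong solution, which increases with the initial field and with
$\mu_a$ (Proposition 2.1 and Lemma 3.3 of \cite{HW}). The state $X=0$ is
absorbing. The total mass $Z_t=\la X_t,1\ra_a$ obeys
\beq
dZ_t=\big(\mu_aZ_t-\lambda\la X_t^2,1\ra_a\big)dt+d\eta_t,\qquad
d[\eta]_t=2\lambda Z_t\,dt,
\label{mass}
\eeq
with a martingale $\eta$. Hence at fixed $a$ all moments of $\sup_{t\leq y}Z_t$
are finite. Also $\E X_t\leq e^{\mu_at}e^{t\Delta_a}X_0$.

Let $f,g\geq0$ be the couplings to the target and the projectile. As in
\cite{BV}, we evolve the eikonal wave function $1-e^{-\la u,g\ra_a}$ to rapidity
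$y$ and put $u=f$. This gives the nucleus-nucleus amplitude $A_a$. Its term linear
in $g$ is the hadron-nucleus amplitude $M_a$:
\beq
A_a(y;f,g)=\E_f\big(1-e^{-\la X_y,g\ra_a}\big),\qquad
M_a(y;f,g)=\E_f\la X_y,g\ra_a .
\label{AM}
\eeq
The subscript on $\E$ shows the initial field.

\subsection{Results}

Let $f,g\geq0$ be Lipschitz functions on $\T$ and let $\mu$ be any real number.
Let $R\geq2$ be an upper bound for $\ell$, $y$, $|\mu|$ and for the maxima and
Lipschitz constants of $f$ and $g$. We are going to prove the following.

\medskip
1) {\it As $a\to0$ the amplitudes (\ref{AM}) have limits $A$ and $M$, and
\beq
|A_a-A|+|M_a-M|\leq CR^Na^{1/40},
\label{rate}
\eeq
where $C$ depends only on $\lambda$ and $N$ is an absolute constant. The limits
are continuous in $y\geq0$.}

\medskip
2) {\it At fixed $y$ both $A$ and $M$ are analytic in $\mu$ on the whole real axis.}

\medskip
3) {\it There are $C,\epsilon>0$, depending only on $\lambda,\mu,\ell$, such that
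\beq
A_a(y;f,g)\leq Ce^{-\epsilon y}
\label{fall}
\eeq
for all $a,y,f,g$. The same bound therefore holds for $A$. If $f$ and $g$ are
strictly positive, then
\beq
\lim_{y\to\infty}\frac{\ln A(y;f,g)}{y}=\lim_{y\to\infty}\frac{\ln M(y;f,g)}{y}
=-E_0,\qquad 0<E_0<\infty,
\label{E0}
\eeq
and $E_0$ does not depend on $f$ and $g$.}

\medskip
4) {\it For non-negative Lipschitz sources of compact support in the plane, the limit
$\lim_{a\to0}\lim_{\ell\to\infty}A_a$ exists, with $1/a$ and $\ell$ running over
the integers.}

\medskip
Below $C$ and $N$ may change from line to line. Up to Sec.~3.4 inclusive, $C$
depends only on $\lambda$ and on the order of the moment or derivative considered.

\subsection{Target-projectile symmetry}

Let $X$ and $Y$ be independent solutions of equations of the form (\ref{sde}),
possibly on different lattices, which start from $f$ and $g$. Denote their
generators by $L^u$ and $L^v$. If a smooth function $\Phi(u,v)$ and its
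derivatives are polynomially bounded for $u,v\geq 0$, It\^o's formula gives
\beq
\E\,\Phi(X_y,g)-\E\,\Phi(f,Y_y)=\int_0^y dt\;\E\,(L^u-L^v)\Phi\,(X_t,Y_{y-t}).
\label{duh}
\eeq
Introduce the vertex
\[
V_a(u,v)=\la u^2,v\ra_a+\la u,v^2\ra_a .
\]
Then
\beq
L_a^ue^{-\la u,v\ra_a}=e^{-\la u,v\ra_a}
\big[-\la(\Delta_a+\mu_a)u,v\ra_a+\lambda V_a(u,v)\big].
\label{Lexp}
\eeq
The right-hand side is symmetric in $u$ and $v$. So on a single lattice we
recover the self-duality of \cite{HW},
\beq
A_a(t+s;f,g)=\E\big(1-e^{-\la X_t,Y_s\ra_a}\big)=A_a(t+s;g,f).
\label{dual}
\eeq
In particular $A_a$ is increasing and concave in each source separately.

\subsection{Free propagators}

Let $h_s$ be the heat kernel of $\T$, and let $p^a_s$ be the kernel of
$e^{s\Delta_a}$, normalized by $\la p_s^a,1\ra_a=1$. For $0<s\leq1$
\beq
|\nabla^kh_s|\leq Cs^{-1-k/2},\qquad p_s^a\leq \frac Cs,\qquad
|p_s^a-h_s|\leq \frac{Ca^2}{s^2}\ \ \mbox{on }\T_a .
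\label{heat}
\eeq
These bounds follow from the Fourier series. In the Brillouin zone the symbol
$\omega(k)$ of $-\Delta_a$ satisfies $4k^2/\pi^2\leq\omega\leq k^2$ and
$k^2-\omega\leq a^2k^4/12$. Outside the zone one has $1\leq a^2k^2$. Finally
$\ell^{-2}\sum_k|k|^{j}e^{-csk^2}\leq Cs^{-1-j/2}$.

We also use the elementary bounds
\beq
a^2\sum_{x\in\T_a}h_s(z-x)\leq C\qquad (s\geq a^2,\ z\in\T),
\label{sumh}
\eeq
\beq
\Big|\la F,1\ra_a-\int_\T F\Big|\leq Ca\ell^2\|\nabla F\|_\infty,\qquad
|(\Delta_a-\Delta)F|\leq Ca^2\|\nabla^4F\|_\infty .
\label{riem}
\eeq
On the infinite lattice, each coordinate $\xi_s$ of the walk generated by
$\Delta_a$ has variance $2s$, and
\beq
\E e^{\theta\xi_s}=e^{2s(\cosh\theta a-1)/a^2}\leq e^{2s\theta^2}
\qquad(|\theta|a\leq1).
\label{walk}
\eeq

\subsection{Magnitude of the field}

Although the noise in (\ref{sde}) is of order $1/a$, the field is only
logarithmically large. To see this, write (\ref{sde}) in integral form with the
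propagator $e^{t(\Delta_a-1)}$ and use
$(\mu_a+1)X-\lambda X^2\leq(\mu_a+1)^2/4\lambda$. We find
\[
0\leq X_t(x)\leq\|f\|_\infty+\frac{(\mu_a+1)^2}{4\lambda}+\zeta_t(x),
\]
where $\zeta_t(x)$ is a stochastic integral with quadratic variation
\[
2\lambda\int_0^tds\,e^{-2s}\la p_s^a(x-\cdot)^2,X_{t-s}\ra_a .
\]
Now $\la (p^a_s)^2,1\ra_a=p^a_{2s}(0)$. This quantity decreases in $s$ and is at
most $a^{-2}$, so by (\ref{heat})
$\int_0^\infty e^{-2s}p^a_{2s}(0)ds\leq C\Lambda$.

Let $\|\cdot\|_p$ be the $L^p$ norm over the noise, $p\geq2$, and let $x_p$ be the
(finite) supremum of $\|X_t(x)\|_p$ over $x$ and $t\leq y$. The $L^p$ norm of a
continuous martingale is at most $2\sqrt p$ times that of the square root of
its quadratic variation \cite{carlen}. Thus
$\|\zeta_t(x)\|_p\leq C(p\Lambda x_p)^{1/2}$. Solving for $x_p$ we obtain, for all $t$,
\beq
\|X_t(x)\|_p\leq C\big(\|f\|_\infty+1+\mu_a^2+p\Lambda\big).
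\label{mom}
\eeq
For the maximum over the lattice we have
$\E\|X_t\|_\infty^k\leq(\ell/a)^{2k/p}x_p^k$. Taking $p=k\ln(\ell/a)$ gives
\beq
\E\|X_t\|^k_\infty\leq C(R\Lambda)^{2k},\qquad k\geq1 .
\label{sup}
\eeq

\section{Removal of the cutoff}
\subsection{Joining two lattices}

Take two spacings with $a/2\leq b\leq a$, a field $u\geq0$ on $\T_a$ and a field
$v\geq0$ on $\T_b$. Introduce two small rapidity intervals
\[
\tau=a^{1/8},\qquad \sigma=a^{1/2}.
\]
Each field can be propagated freely on its own lattice,
$u_s=e^{s\Delta_a}u$ and $v_s=e^{s\Delta_b}v$, or in the continuum:
\[
\bar u_s(z)=\la h_s(z-\cdot),u\ra_a,\qquad
\bar v_s(z)=\la h_s(z-\cdot),v\ra_b,\qquad z\in\T .
\]
The barred fields will be used only for $\tau\leq s\leq2\tau$. We define
\beq
B=\la u,\bar v_{2\tau}\ra_a=\la \bar u_{2\tau},v\ra_b,\qquad
W=\int_0^\tau ds\,\big[V_a(u_s,\bar v_{2\tau-s})+V_b(v_s,\bar u_{2\tau-s})\big],
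\eeq
\beq
\Phi(u,v)=e^{-B}(1+\lambda W).
\label{Phi}
\eeq
This is the $S$-matrix for a rapidity interval $2\tau$ with at most one vertex.
The vertex is placed on $\T_a$ in the first half of the interval and on $\T_b$ in
the second.

In this section $O(\delta)$ means a quantity bounded by $CU^N\delta$, where
\[
U=R+\Lambda+\|u\|_\infty+\|v\|_\infty .
\]
We shall show that
\beq
(L_a^u-L_b^v)\Phi=O(a^{1/16}).
\label{key}
\eeq

Let $\cD=\la\Delta_au,D^u\ra_a-\la\Delta_bv,D^v\ra_b$ be the free part of
$L_a^u-L_b^v$. By (\ref{Lexp}), $(L_a^u-L_b^v)e^{-B}=e^{-B}\Gamma$ with
\beq
\Gamma=-\cD B-(\mu_a-\mu_b)B+\lambda V_a(u,\bar v_{2\tau})
-\lambda V_b(v,\bar u_{2\tau}).
\label{Gamma}
\eeq
The product rule $L(FG)=FLG+GLF+2\lambda\la u,DF\,DG\ra$ gives the exact identity
\begin{align}
e^B(L_a^u-L_b^v)\Phi={}&\Gamma+\lambda\cD W+\lambda^2\Sigma+\lambda W\Gamma\nonumber\\
&+\lambda\la\mu_au-\lambda u^2-2\lambda u\bar v_{2\tau},D^uW\ra_a\nonumber\\
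&-\lambda\la\mu_bv-\lambda v^2-2\lambda v\bar u_{2\tau},D^vW\ra_b ,
\label{exact}
\end{align}
where
\beq
\Sigma=\la u,(D^u)^2W\ra_a-\la v,(D^v)^2W\ra_b .
\eeq

\subsection{Tree terms}

By (\ref{sumh}) all propagated fields are $O(1)$. Further,
$D^u_xu_s(z)=p_s^a(z-x)$ and $D^u_x\bar u_s(z)=h_s(z-x)$. These kernels are
positive and have bounded lattice integrals, and the same is true for $v$.
Therefore
\beq
W,\ D^uW,\ D^vW=O(\tau).
\label{Wsmall}
\eeq

We have exactly $\cD u_s=\pd_su_s$ and $\cD v_s=-\pd_sv_s$. For the barred fields
we move the lattice Laplacian onto $h_s$ and use (\ref{heat}) and (\ref{riem}):
\[
\cD\bar u_s=\pd_s\bar u_s+O(a^2\tau^{-3}),\qquad
\cD\bar v_s=-\pd_s\bar v_s+O(a^2\tau^{-3}),\qquad \cD B=O(a^2\tau^{-3}).
\]
In particular $\Gamma=O(1)$, and the last three terms of (\ref{exact}) are $O(\tau)$.

Up to the same errors, $\cD$ acts as $d/ds$ on the first integrand in $W$ and as
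$-d/ds$ on the second. So
\beq
\cD W=V_a(u_\tau,\bar v_\tau)-V_b(v_\tau,\bar u_\tau)
-V_a(u,\bar v_{2\tau})+V_b(v,\bar u_{2\tau})+O(a^2\tau^{-2}).
\label{DW}
\eeq
In the first two terms (\ref{heat}) allows us to replace $u_\tau,v_\tau$ by
$\bar u_\tau,\bar v_\tau$ with an error $O(a^2\tau^{-2})$. They then become
Riemann sums for the same integral,
$\int_\T(\bar u_\tau^2\bar v_\tau+\bar u_\tau\bar v_\tau^2)$, and differ by
$O(a\tau^{-3/2})$. The other two vertices in (\ref{DW}) cancel those in
(\ref{Gamma}). All the errors are $O(\tau)$, and we are left with
\beq
e^B(L_a^u-L_b^v)\Phi=-(\mu_a-\mu_b)B+\lambda^2\Sigma+O(\tau).
\label{left}
\eeq

\subsection{The loop}

The second derivatives in $\Sigma$ close a loop. Direct differentiation gives
\beq
\Sigma=2a^2b^2\sum_{x\in\T_a}\sum_{x'\in\T_b}u(x)v(x')\,
\big[\kappa_a+\tilde\kappa_b-\kappa_b-\tilde\kappa_a\big](x-x'),
\label{Sigma}
\eeq
with the even functions on $\T$
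\[
\kappa_a(x)=\int_0^\tau ds\,\la (p_s^a)^2,h_{2\tau-s}(x+\cdot)\ra_a,\qquad
\tilde\kappa_a(x)=\int_0^\tau ds\,\la p_s^a,h_{2\tau-s}(x+\cdot)^2\ra_a .
\]

The integrand of $\tilde\kappa_a$ is $e^{s\Delta_a}F$ with $F=h_{2\tau-s}^2$,
where $\Delta_a$ acts as a difference operator on functions on $\T$. By Duhamel's
formula and (\ref{riem}), it differs from $e^{s\Delta}F$ by at most
$Csa^2\|\nabla^4F\|_\infty\leq Csa^2\tau^{-4}$. Hence
\beq
\tilde\kappa_b-\tilde\kappa_a=O(a^2\tau^{-2}).
\label{ktilde}
\eeq

In $\kappa_a$ we split the integral at $s=\sigma$. For $s\geq\sigma$ we first
replace $p_s^a$ by $h_s$, which changes the integrand by $O(a^2s^{-2}\tau^{-1})$.
We then replace the sum by an integral, which changes it by
$O(as^{-5/2}\tau^{-1})$. The result does not depend on the lattice. So this
region contributes $O(a\sigma^{-3/2}\tau^{-1})=O(a^{1/8})$ to $\kappa_a-\kappa_b$.

For $s\leq\sigma$ we use
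\[
|h_{2\tau-s}(x+z)-h_{2\tau}(x)|\leq C\big(|z|\tau^{-3/2}+s\tau^{-2}\big),
\]
together with $p_s^a\leq C/s$ and $\la p_s^a,|z|\ra_a\leq2\sqrt s$. They show that
$h_{2\tau-s}(x+z)$ can be replaced by $h_{2\tau}(x)$ with a total error
$O(\sigma^{1/2}\tau^{-3/2})=O(a^{1/16})$. Thus
\beq
(\kappa_a-\kappa_b)(x)=h_{2\tau}(x)\int_0^\sigma ds\,
\big[p^a_{2s}(0)-p^b_{2s}(0)\big]+O(a^{1/16}).
\label{kappa}
\eeq

In this integral the torus may be replaced by the infinite lattice. Indeed, by
(\ref{walk}) with $\theta=\sigma^{-1/2}$, walks which wind around the torus
contribute at most $Ca^{-2}\exp(-a^{-1/4})$. On the infinite lattice
$p_s^a(0)=a^{-2}\psi(s/a^2)$, where
\[
\psi(r)=e^{-4r}I_0(2r)^2,\qquad
\Big|\psi(r)-\frac{1}{4\pi r}\Big|\leq\frac{C}{r^2}\quad(r\geq1)
\]
and $I_0$ is the modified Bessel function. The integral in (\ref{kappa}) then becomes
\[
-\int_{\sigma/a^2}^{\sigma/b^2}\psi(2r)\,dr=-\frac1{4\pi}\ln\frac ab+O(a^2/\sigma).
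\]
Putting this and (\ref{ktilde}) into (\ref{Sigma}) we find
\beq
\lambda^2\Sigma=-\frac{\lambda^2}{2\pi}\,B\ln\frac ab+O(a^{1/16})
=(\mu_a-\mu_b)B+O(a^{1/16}).
\eeq
The loop cancels the difference of the bare intercepts in (\ref{left}). Since
$B\geq0$, this proves (\ref{key}).

\subsection{Convergence}

We insert (\ref{Phi}) into (\ref{duh}), with $X$ on $\T_a$ and $Y$ on $\T_b$.
By (\ref{key}) and (\ref{sup}) the right-hand side is bounded in modulus by
$C(R\Lambda)^Na^{1/16}$.

On the left-hand side one of the two fields is a Lipschitz source. By
(\ref{riem}), $\bar g_{2\tau}=g+O(\tau^{1/2}+a\tau^{-3/2})$. Together with
(\ref{Wsmall}) this gives
\[
\Phi(u,g)=e^{-\la u,g\ra_a}+O(a^{1/16}),\qquad
\Phi(f,v)=e^{-\la f,v\ra_b}+O(a^{1/16}).
\]
Using (\ref{sup}) once more, and the symmetry (\ref{dual}) on $\T_b$, we obtain
\beq
|A_a-A_b|\leq C(R\Lambda)^Na^{1/16}.
\label{AaAb}
\eeq

For the hadron-nucleus amplitude note that
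\[
0\leq M_a(y;f,g)-\frac1\theta A_a(y;f,\theta g)
\leq\frac\theta2\,\E\la X_y,g\ra_a^2\leq C(R\Lambda)^N\theta .
\]
With $\theta=a^{1/32}$, Eq.~(\ref{AaAb}) gives
$|M_a-M_b|\leq C(R\Lambda)^Na^{1/32}$.

So both differences are at most $CR^Na^{1/40}$ when $a/2\leq b\leq a$. Any smaller
$b$ is reached through $a/2,a/4,\dots$ and one last step, and the errors form a
geometric series. This proves (\ref{rate}). The convergence is uniform for
bounded $y$, so the limits are continuous in $y$. Statement 1) is proved.

\subsection{The infinite plane}

Let the supports of $f$ and $g$ lie in the square $|x_1|,|x_2|\leq\ell/4$, and let
$\chi$ be the indicator of this square. Take $X$ and $Y$ on tori of sides $\ell$ and
$\ell'\geq\ell$ with the same spacing, and apply (\ref{duh}) to
$\Phi=e^{-\la u,\chi v\ra_a}$. Since $\chi^2=\chi$, the vertices cancel exactly:
\[
(L^u-L^v)\Phi=\Phi\sum\big[u(x)v(x')-u(x')v(x)\big].
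\]
The sum runs over the bonds which join a site $x$ in the square to a site $x'$
outside it. There are at most $C\ell/a$ of them. At their ends
$\E X_t\leq Ce^{\mu_at}e^{-\ell/4}$, by (\ref{walk}) with $\theta=\pm1$, and
$\E Y_{y-t}\leq Ce^{\mu_a(y-t)}$. Here $C$ may depend on $y,\mu,f,g$, but not on
$a,\ell,\ell'$. As $X$ and $Y$ are independent, the amplitudes on the two tori
differ by at most
\beq
Ca^{-C}\ell\,e^{-\ell/4}.
\label{vol}
\eeq

So the limit $\ell\to\infty$ exists. For $\ell=\lceil\Lambda^2\rceil$ the bound
(\ref{vol}) is smaller than any power of $a$, while $R\leq C\Lambda^2$ in
(\ref{AaAb}). Hence the infinite-volume amplitudes with $a/2\leq b\leq a$ differ by
at most $Ca^{1/40}$. Summing as before proves statement 4).

\section{Dependence on the intercept}

From now on $\ell$ is fixed and the constants may depend on it. In this section
they may also depend on $y,f,g$ and, locally uniformly, on $\mu$.

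Put $I_t=\int_0^tZ_s\,ds$ and $G_t=\exp\theta(Z_t/\Lambda+I_t)$ with $\theta>0$.
By (\ref{mass}) and $\la X^2,1\ra_a\geq Z^2/\ell^2$, the drift of $G$ divided by
$G$ is at most
\[
\frac\theta\Lambda\Big[\Big(\mu_a+\Lambda+\frac{\lambda\theta}{\Lambda}\Big)Z
-\frac{\lambda Z^2}{\ell^2}\Big]\leq
\frac{\theta\ell^2}{4\lambda\Lambda}
\Big(\mu_a+\Lambda+\frac{\lambda\theta}{\Lambda}\Big)^2 .
\]
So $\E G_y$ is finite for every $\theta$, and
\beq
\E G_y\leq Ca^{-C_0\theta}\qquad(0<\theta\leq1),
\label{expm}
\eeq
with $C_0$ independent of $a$ and $\theta$.

In particular Novikov's condition holds, and Girsanov's formula gives
\beq
A_a\big|_{\mu+z}=\E\Big[\big(1-e^{-\la X_y,g\ra_a}\big)
\exp\Big(\frac{z\eta_y}{2\lambda}-\frac{z^2I_y}{4\lambda}\Big)\Big],
\label{girs}
\eeq
where the average is taken at intercept $\mu$. The same formula holds for $M_a$,
with $\la X_y,g\ra_a$ as the first factor. For complex $z$ the modulus of the
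exponential equals the Girsanov density for the shift ${\rm Re}\,z$, multiplied by
$\exp[({\rm Im}\,z)^2I_y/4\lambda]$. So $A_a$ and $M_a$ are entire in $z$. Take
$r\leq1$ such that $\theta=r^2/4\lambda\leq1$. Since
$Z_y\leq(\Lambda/\theta)e^{\theta Z_y/\Lambda}$, Eq.~(\ref{expm}) bounds both
amplitudes by $C_r\Lambda a^{-C_0\theta}$ in the disc $|z|\leq r$.

Let $F_a(z)$ be $A_a-A_{a/2}$ or $M_a-M_{a/2}$. On the real diameter of the disc
$|F_a|\leq Ca^{1/40}$, by (\ref{rate}). In each half-disc the harmonic measure of the
diameter, seen from the points $|z|\leq r/2$, is at least some $\omega_0>0$. By
scaling, $\omega_0$ does not depend on $r$. As $\ln|F_a|$ is subharmonic,
\[
|F_a(z)|\leq C_r\Lambda\,a^{\omega_0/40-C_0\theta},\qquad |z|\leq r/2 .
\]
For small $r$ the power of $a$ is positive. The amplitudes then converge uniformly
in $|z|\leq r/2$ along $a,a/2,a/4,\dots$, and their limits are analytic there. This
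proves statement 2).

\section{Behaviour at high rapidities}

On any fixed lattice the process (\ref{sde}) is eventually absorbed at zero. The
difficulty is that $\mu_a\to+\infty$, so the absorption rate might vanish with $a$.
We show that it does not. Define the largest probability of survival,
\[
q_a(t)=\sup_u\PP_u(X_t\neq0)=\sup_{K}A_a(t;K,K),
\]
where a number $K$ stands for the constant source. Clearly $q_a$ is non-increasing
and $A_a(y;f,g)\leq q_a(y)$. The Markov property gives
$q_a(t+s)\leq q_a(t)q_a(s)$.

\subsection{Large sources}

Let $\mu_a^+=\max(\mu_a,0)$ and $k(r)=[\mu_a^++1/(r+\delta)]/\lambda$ with
$\delta>0$. Then $k'\geq\mu_ak-\lambda k^2$. By (\ref{mass}),
$e^{-k(s-t)Z_t}$ is a submartingale for $0\leq t\leq s$. Letting $\delta\to0$ we get
\beq
\PP_u(X_s\neq0)\leq1-e^{-K\la u,1\ra_a}\qquad\mbox{if}\quad
\lambda K\geq\mu_a^++1/s .
\label{cond}
\eeq
By the Markov property $A_a(t+s;f,g)\leq A_a(t;f,K)$ for every $g$. By (\ref{dual})
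the source $f$ can be reduced in the same way, and this passes to $M_a$. Let
$J_a(t,K)$ denote either $A_a(t;K,K)$ or $M_a(t;K,1)$. Under the condition in
(\ref{cond}) we thus have
\beq
J_a(t+2s,K')\leq J_a(t,K)\qquad\mbox{for every }K'.
\label{reduce}
\eeq

This condition forces $K$ to grow as the lattice is refined. We remove the
restriction with the help of (\ref{rate}). Let $b$ be any spacing and let
$\nu=40(N+1)$, with $N$ from (\ref{rate}). To each $K\geq\max(2,|\mu|)$ we assign an
auxiliary spacing $a$. If $b>K^{-\nu}$ we take $a=b$. Otherwise $a$ is the largest
allowed spacing not exceeding $K^{-\nu}$. In both cases $a\geq K^{-\nu}/2$. For
rapidities up to 4 and sources up to $2K$ we then have
\beq
\mu_a\leq\mu+C\ln K,\qquad |J_a-J_b|\leq C/K,
\label{aux}
\eeq
with $C$ depending only on $\lambda$ and $\ell$.

Call $K$ large if $K\geq\max(2,|\mu|,8/\lambda)$ and $\mu+C\ln K'\leq\lambda K'/2$
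for all $K'\geq K$. Then (\ref{reduce}) holds on the auxiliary lattice with
$s=2/(\lambda K)$. Passing from $b$ to $a$ and back, we find
\[
J_b\Big(t+\frac4{\lambda K},2K\Big)\leq J_b(t,K)+\frac{2C}K .
\]
We repeat this with $2K,4K,\dots$. Both the rapidity steps and the errors form
geometric series. After finitely many steps the auxiliary lattice is $\T_b$ itself,
and (\ref{reduce}) allows an arbitrary source. Therefore, for every $b$, every large
$K$ and $0\leq t\leq3$,
\beq
\sup_{K'}J_b\Big(t+\frac8{\lambda K},K'\Big)\leq J_a(t,K)+\frac CK ,
\label{large}
\eeq
where $a$ is the auxiliary spacing assigned to $K$, and $C$ still depends only on
$\lambda$ and $\ell$.

\subsection{The upper bound}

We draw two consequences from (\ref{large}).

First fix $\mu$ and one large $K$, and take $J=M$. Since
$M_a(t;K,1)\leq K\ell^2e^{\mu_at}$ and $\mu_a\leq\lambda K/2$, we obtain
\beq
\sup_u\E_uZ_t\leq C_1,\qquad 1\leq t\leq3,
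\label{C1}
\eeq
on all lattices, with $C_1$ depending only on $\lambda,\mu,\ell$.

Next take the renormalized intercept equal to $-K$, and $J=A$. Every sufficiently
big $K$ is large for this intercept. From
$A_a(1;K,K)\leq K^2\ell^2e^{\mu_a}$ we get
\beq
q_b(2)\big|_{\mu=-K}\leq K^2\ell^2e^{-K+C\ln K}+\frac CK\leq\frac12
\label{half}
\eeq
for all $b$, once $K$ is big enough. We fix such a $K\geq|\mu|$.

Now let $\PP$ be the law of the process on $0\leq t\leq3$ with intercept $\mu$, on
any lattice and with any initial field. Let ${\bf Q}$ be the law obtained by lowering
the intercept to $-K$ for $1\leq t\leq3$. By (\ref{half}), ${\bf Q}(X_3=0)\geq1/2$.
By Girsanov's formula, as in (\ref{girs}), the relative entropy of ${\bf Q}$ with
respect to $\PP$ is
\[
{\cal H}=\frac{(\mu+K)^2}{4\lambda}\int_1^3\E^{\bf Q}Z_t\,dt
\leq\frac{(\mu+K)^2C_1}{2\lambda}.
\]
Here we used (\ref{C1}) and the fact that lowering the intercept lowers $Z_t$.

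For any event $S$ the entropy inequality reads
${\bf Q}(S)\ln[1/\PP(S)]\leq{\cal H}+\ln2$ (\cite{KL}, Appendix 1). It gives
\[
\PP(X_3=0)\geq p_0\equiv\frac14\exp\Big(-\frac{(\mu+K)^2C_1}{\lambda}\Big).
\]
The number $p_0$ depends neither on the lattice nor on the initial field. So
$q_b(y)\leq(1-p_0)^{\lfloor y/3\rfloor}$ for all $b$, which proves (\ref{fall}).

Note that renormalization cannot be avoided. A fixed bare intercept eventually lies
below (\ref{mua}) with $\mu=-K$, for every $K$. As in (\ref{half}), the continuum
amplitude at $\mu=-K$ is at most $Ce^{(-K+C\ln K)y}+C/K$. So at any fixed bare
intercept $A_a\to0$ as $a\to0$, for every $y>0$.

\subsection{The exponent}

It remains to show that the fall is no faster than exponential and has a definite
rate. Here the constants may depend on $\lambda,\mu,\ell$.

Put $m(t)=M(t;1,1)$. This function is continuous, $m(0)=\ell^2$, and $m\leq C_2$
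for all $t$ by (\ref{C1}) and the Markov property. Let $X$ and $Y$ be independent and
start from 1 on the same lattice, and put $\rho=\la X_t,Y_s\ra_a$. Translation
invariance gives
\[
\E\rho=\ell^{-2}M_a(t;1,1)M_a(s;1,1).
\]
By (\ref{mom}) with $p=\Lambda$ we have $\|\rho\|_\Lambda\leq T/e$, where
$T=C\Lambda^4$. Hence the event $\rho>T$ contributes at most $Te^{-\Lambda}$ to
$\E\rho$. For $\rho\leq T$ we have $1-e^{-\rho}\geq\rho/(1+T)$. Using (\ref{dual})
and then (\ref{rate}), we find for every allowed $a$
\beq
m(t+s)\geq A(t+s;1,1)\geq\frac{m(t)m(s)}{C\Lambda^4}-C(1+t+s)^Ne^{-\Lambda/40}.
\label{super}
\eeq

Let $\varphi=\ln(C_2/m)\geq0$, and suppose that $\varphi(t)$ and $\varphi(s)$ are
finite. Neighbouring allowed values of $\Lambda$ differ by less than 1. We choose
$\Lambda$ within 1 of a large constant multiple of $2+t+s+\varphi(t)+\varphi(s)$.
The last term of (\ref{super}) is then at most half of the preceding one, and
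\beq
\varphi(t+s)\leq\ln\frac{C_2}{A(t+s;1,1)}\leq\varphi(t)+\varphi(s)
+C\ln\big(2+t+s+\varphi(t)+\varphi(s)\big).
\label{subadd}
\eeq

The function $\varphi^*(y)=\sup_{t\leq y}\varphi(t)$ is finite for small $y$. By
(\ref{subadd}) it obeys $\varphi^*(2y)\leq3\varphi^*(y)+C(1+y)$. So it is finite
everywhere, and $\varphi^*(y)\leq C(1+y)^2$. The last term of (\ref{subadd}) is
therefore at most $C\ln(2+t+s)$.

We now use the theorem of de Bruijn and Erd\H os \cite{erdos}: if
$\varphi_{n+k}\leq\varphi_n+\varphi_k+\delta_{n+k}$, with $\delta_n$ positive and
increasing and $\sum\delta_n/n^2<\infty$, then $\varphi_n/n$ has a limit smaller than
$+\infty$. Thus $\varphi(n)/n\to E_0<\infty$ along the integers. By (\ref{subadd})
with $s\leq1$, the same limit is attained along real $y$, and
$-y^{-1}\ln A(y;1,1)\to E_0$ as well. From (\ref{fall}), $E_0\geq\epsilon>0$.

Finally let $\theta\leq f,g\leq1/\theta$. Monotonicity and concavity in each source give
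\[
\theta^2A(y;1,1)\leq A(y;f,g)\leq\theta^{-2}A(y;1,1),
\]
and the same for $M$. This proves (\ref{E0}) and completes statement 3).

\section{Conclusions}

We have constructed the scattering amplitudes of the local RFT in two transverse
dimensions for any value of the triple pomeron coupling. The one-loop
renormalization (\ref{mua}) of the intercept is sufficient beyond perturbation
theory. The slope, the coupling and the fields need no renormalization.

On a torus of any size the renormalized theory has both properties observed in
\cite{BV} for the toy model. The amplitudes at finite rapidity have no singularity
at any real intercept, and for positive sources they behave as $e^{-E_0y+o(y)}$ with
$0<E_0<\infty$. So these properties survive infinitely many transverse modes and an
infinite bare intercept.

Our lower bound on $E_0$ deteriorates as $\ell$ grows, and this is to be expected. On
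an infinite lattice of fixed spacing the process survives at large intercepts
\cite{etheridge,HW}. Whether the continuum theory of Sec.~3.5 has the corresponding
phase transition is not settled here. We have also not constructed the continuum
Hamiltonian as an operator, nor tried to optimize the power of $a$ in (\ref{rate}).

\end{document}
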